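\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Kempe Equivalence with Seven Colors for Graphs with No $K_7^-$ Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Las Vergnas and Meyniel conjectured that any two $t$-colorings of a graph with no $K_t$ minor are joined by a sequence of Kempe changes. This is true for $t\le 5$ and false for large $t$. We prove the statement for $t=7$ with one edge removed from the excluded minor: all $7$-colorings of a graph with no $K_7^-$ minor are Kempe equivalent. The standard degeneracy argument requires nine colors. More generally, we show that in any minor-closed class of $(k-1)$-colorable graphs, where $k\ge 5$, a smallest graph with two inequivalent $k$-colorings is $5$-connected and has minimum degree at least $k+1$. It follows that $2t-5$ colors suffice for graphs with no $K_t$ minor when $6\le t\le 9$, and that the case $t=6$ of the conjecture is implied by a conjecture of Bar\'at, Joret, and Wood on minimum degree. We do not settle the cases $t=6$ and $t=7$ in full.
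\end{abstract}

\section{Introduction}\label{sec:intro}

In 1978, Meyniel~\cite{Mey} showed that all $5$-colorings of a planar graph are Kempe equivalent\footnote{%
Graphs are finite and simple. A \emph{$k$-coloring} of a graph $G$ is a map from $V(G)$ to $\{1,\ldots,k\}$, not necessarily onto, that gives different colors to adjacent vertices. For distinct colors $a$ and $b$, an \emph{$(a,b)$-chain} is the vertex set of a component of the subgraph induced by the vertices colored $a$ or $b$. A \emph{Kempe change} exchanges $a$ and $b$ on one such chain. Two $k$-colorings are \emph{(Kempe) equivalent} if a sequence of Kempe changes using only the colors $1,\ldots,k$ turns one into the other.}.
Three years later, Las Vergnas and Meyniel~\cite{LVM} extended this to graphs with no $K_5$ minor. They also proposed a recoloring counterpart of Hadwiger's conjecture: for every $t$, all $t$-colorings of a graph with no $K_t$ minor should be equivalent. The following is known about this problem.
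\begin{itemize}
\item It holds for $t\le 5$~\cite{LVM}. For planar graphs, Mohar~\cite{Moh} proved that all $k$-colorings are equivalent as soon as $k$ exceeds the chromatic number, and Deschamps et al.~\cite{DFKLP} proved that polynomially many Kempe changes suffice to join two $5$-colorings.
\item It fails for large $t$. Bonamy, Heinrich, Legrand-Duchesne, and Narboni~\cite{BHLN} showed that even $(3/2-\varepsilon)t$ colors are not enough in general.
\item For small values of $t\ge 6$, the best bounds that we know of come from degeneracy. A graph is \emph{$d$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $d$, and all $(d+1)$-colorings of such a graph are equivalent~\cite{LVM}. With Mader's bounds on the number of edges~\cite{Mad}, this gives eight colors for $t=6$ and ten colors for $t=7$.
\end{itemize}

Hadwiger's conjecture itself holds for $t\le 6$~\cite{RST}. The case $t=7$ has been approached by deleting edges from the excluded minor. Norin and Totschnig~\cite{NT} proved $6$-colorability when the excluded minor is $K_7$ minus two adjacent edges, and Dvo\v{r}\'ak, Norin, and Rahman~\cite{DNR} did so for two disjoint edges. Most recently, Kawarabayashi and Simon~\cite{KS} and Erginsoy~\cite{Erg} reached the graph $K_7^-$ obtained from $K_7$ by deleting a single edge. Their proofs go through a density bound for $5$-connected graphs, which we quote only in the weak form that we need.

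\begin{thm}[Kawarabayashi and Simon~\cite{KS}; Erginsoy~\cite{Erg}]\label{thm:input}
Let $G$ be a graph with no $K_7^-$ minor. Then $G$ is $6$-colorable. Moreover, if $G$ is $5$-connected, then $|E(G)|<4|V(G)|$.
\end{thm}

The connectivity assumption cannot be dropped. By a result of Jakobsen~\cite{Jak}, graphs with no $K_7^-$ minor have average degree less than nine, and this bound is asymptotically tight. Jakobsen's bound and degeneracy show that the $9$-colorings of these graphs are equivalent. Our main result saves two colors and reaches the number predicted by Las Vergnas and Meyniel.

\begin{thm}\label{thm:main}
All $7$-colorings of a graph with no $K_7^-$ minor are Kempe equivalent.
\end{thm}

The same argument improves on the degeneracy bound when a small complete minor is excluded.

\begin{cor}\label{cor:small}
For $t\in\{6,7,8,9\}$, all $(2t-5)$-colorings of a graph with no $K_t$ minor are Kempe equivalent.
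\end{cor}

For $t=6$, this is one color more than conjectured. We are not able to remove this last color, but we reduce the task to a question that does not involve colorings.

\begin{cor}\label{cor:six}
Let $G$ be a graph with no $K_6$ minor. If $G$ has two inequivalent $6$-colorings, then some minor of $G$ is $5$-connected and has minimum degree exactly seven.
\end{cor}

Bar\'at, Joret, and Wood~\cite{BJW} conjectured that graphs with no $K_6$ minor are $6$-degenerate. By Corollary~\ref{cor:six}, their conjecture implies the case $t=6$ of the conjecture of Las Vergnas and Meyniel.

\subsection{Terminology and a general form of Theorem~\ref{thm:main}}

A graph is \emph{$k$-Kempe-connected} if all its $k$-colorings are equivalent. We often use the following two facts without comment. Exchanging $a$ and $b$ on a union of $(a,b)$-chains is a sequence of Kempe changes. Two colorings that differ at a single vertex differ by one Kempe change.

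For a set $Y$ of vertices, $N(Y)$ is the set of vertices outside $Y$ that have a neighbor in $Y$. A \emph{cut} of a graph $G$ is a set $S\subseteq V(G)$, possibly empty, such that $G-S$ has at least two components. A \emph{minimum cut} is a cut of the smallest possible size. Each vertex of a minimum cut $S$ has a neighbor in every component of $G-S$. For $S\subseteq V(G)$, an \emph{$S$-rooted clique model} in $G$ is a family $(B_s:s\in S)$ of pairwise disjoint vertex sets such that $s\in B_s$, each $G[B_s]$ is connected, and any two of the sets are joined by an edge.

All the results above are instances of the following statement.

\begin{thm}\label{thm:general}
Let $k\ge 5$ be an integer and let $\GG$ be a minor-closed class of $(k-1)$-colorable graphs. If $\GG$ contains no $5$-connected graph of minimum degree at least $k+1$, then every graph in $\GG$ is $k$-Kempe-connected.
\end{thm}

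\begin{proof}[Proof of Theorem~\ref{thm:main} and of Corollaries~\ref{cor:small} and~\ref{cor:six}, assuming Theorem~\ref{thm:general}]
Let $k=7$ and let $\GG$ be the class of graphs with no $K_7^-$ minor. An $n$-vertex graph of minimum degree at least eight has at least $4n$ edges. Hence Theorem~\ref{thm:input} gives both assumptions of Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} follows.

Next, let $t\in\{6,7,8,9\}$ and $k=2t-5$. Graphs with no $K_t$ minor are $(2t-6)$-colorable; see~\cite{RST} for $t=6$, \cite{AG} for $t\in\{7,8\}$, and~\cite{RS} for $t=9$. They have average degree less than $2t-4=k+1$; see~\cite{Mad} for $t\le 7$, \cite{Jor} for $t=8$, and~\cite{ST} for $t=9$. Thus Theorem~\ref{thm:general} gives Corollary~\ref{cor:small}.

Finally, let $G$ be a graph with no $K_6$ minor and with two inequivalent $6$-colorings. The minors of $G$ are $5$-colorable~\cite{RST}. By Theorem~\ref{thm:general} with $k=6$, one of them is $5$-connected and has minimum degree at least seven. Its average degree is less than eight, so its minimum degree is exactly seven.
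\end{proof}

Note that Theorem~\ref{thm:input} is used only for Theorem~\ref{thm:main}; the other results do not depend on it.

The proof of Theorem~\ref{thm:general} has two parts. To exclude vertices of small degree, we identify two equally colored neighbors as Meyniel~\cite{Mey} did, and we exploit a coloring with an unused color, as in Mohar's treatment of planar graphs~\cite{Moh}. To exclude small cuts, we use contractions on one side of the cut to keep the pattern of colors on the cut fixed while the other side is recolored. This is modeled on Dirac's work on the connectivity of contraction-critical graphs~\cite{Dir}. There it is enough to find one pattern that extends to both sides. Here we have to handle every pattern, and then pass between different patterns.

\section{Reductions for a smallest counterexample}\label{sec:reductions}

From now on, we fix an integer $k\ge 5$ and a minor-closed class $\GG$ of $(k-1)$-colorable graphs. A \emph{counterexample} is a graph in $\GG$ that is not $k$-Kempe-connected. It is \emph{smallest} if no counterexample has fewer vertices. In this section we bound the minimum degree of a smallest counterexample (Lemma~\ref{lemma:degree}), and we find rooted clique models behind small cuts (Lemma~\ref{lemma:model}).

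We begin with three standard ways to transfer Kempe changes between graphs, which go back to~\cite{LVM,Mey}. We include their proofs for completeness.

\begin{obs}\label{obs:hom}
Let $h:V(G)\to V(H)$ be a homomorphism from $G$ to $H$. If $\alpha$ and $\beta$ are equivalent $k$-colorings of $H$, then $\alpha\circ h$ and $\beta\circ h$ are equivalent $k$-colorings of $G$.
\end{obs}
\begin{proof}
We can assume that $\beta$ arises from $\alpha$ by a single change on an $(a,b)$-chain $C$. The map $h$ sends each $(a,b)$-chain of $\alpha\circ h$ into one $(a,b)$-chain of $\alpha$. Hence $h^{-1}(C)$ is a union of $(a,b)$-chains, and exchanging $a$ and $b$ on this set gives $\beta\circ h$.
\end{proof}

\begin{obs}\label{obs:low}
Let $v$ be a vertex of degree at most $k-1$ in a graph $G$. If $G-v$ is $k$-Kempe-connected, then so is $G$.
\end{obs}
\begin{proof}
Consider a $k$-coloring $\varphi$ of $G$ and an $(a,b)$-chain $C$ of its restriction to $G-v$. We claim that the change on $C$ can be carried out by Kempe changes in $G$, possibly altering the color of $v$. If $\varphi(v)\notin\{a,b\}$, then $C$ is a chain of $G$. So suppose by symmetry that $\varphi(v)=a$. If $v$ has at most one neighbor of color $b$, then $C$ or $C\cup\{v\}$ is a chain of $G$. Otherwise, at most $k-2$ colors appear on the neighbors of $v$, and $b$ is one of them. We can then recolor $v$ with a color outside $\{a,b\}$, after which $C$ is a chain of $G$. This proves the claim.

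Given $k$-colorings $\alpha$ and $\beta$ of $G$, the claim shows that $\alpha$ is equivalent to a coloring that agrees with $\beta$ on $G-v$. It remains to recolor $v$.
\end{proof}

\begin{obs}\label{obs:glue}
Let $G=G_1\cup G_2$, where $Q=V(G_1)\cap V(G_2)$ is a (possibly empty) clique in both $G_1$ and $G_2$. If $G_1$ and $G_2$ are $k$-Kempe-connected, then so is $G$.
\end{obs}
\begin{proof}
Consider a $k$-coloring of $G$ and an $(a,b)$-chain $C$ of its restriction to $G_1$. If $C\cap Q=\emptyset$, then $C$ is a chain of $G$. Otherwise, since $Q$ is a clique, $C$ contains all vertices of $Q$ colored $a$ or $b$. In this case, $C$ together with all vertices of $G_2$ colored $a$ or $b$ forms a union of $(a,b)$-chains of $G$. Thus any Kempe change in $G_1$ can be carried out in $G$ so that the coloring of $G_2$ changes only by a permutation of the colors. The same holds with the roles of $G_1$ and $G_2$ exchanged.

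Let $\alpha$ and $\beta$ be $k$-colorings of $G$. We first turn $\alpha$ into a coloring that agrees with $\beta$ on $G_1$. We then turn the coloring of $G_2$ into the restriction of $\beta$. The resulting coloring agrees with $\beta$ on $G_2$ and with $\sigma\circ\beta$ on $G_1$, for some permutation $\sigma$ of the colors. It follows that $\sigma$ fixes every color of $\beta(Q)$. Hence $\sigma^{-1}$ is a product of transpositions of colors that do not appear on $Q$. Applying such a transposition to $G_1$ exchanges two colors on a union of chains of $G$ that avoids $G_2$. In this way we reach $\beta$.
\end{proof}

The next lemma is the first place where we use that the graphs in $\GG$ can be colored with a color to spare.

\begin{lemma}\label{lemma:degree}
Every smallest counterexample has minimum degree at least $k+1$.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample. By Observation~\ref{obs:low}, its minimum degree is at least $k$. Suppose that some vertex $v$ has degree exactly $k$.

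For each pair $\{x,y\}$ of distinct non-adjacent neighbors of $v$, let $\mathcal{T}_{xy}$ be the set of $k$-colorings of $G$ that give $x$ and $y$ the same color. The $k$ neighbors of $v$ receive at most $k-1$ colors, so every $k$-coloring of $G$ belongs to one of these sets.

Let $G_{xy}$ be obtained from $G$ by identifying $x$ with $y$ and merging parallel edges. The graph $G_{xy}-v$ is a subgraph of the graph obtained from $G$ by contracting $vx$ and $vy$. Hence it belongs to $\GG$, and it is $k$-Kempe-connected by the choice of $G$. The degree of $v$ in $G_{xy}$ is $k-1$, so $G_{xy}$ is $k$-Kempe-connected by Observation~\ref{obs:low}. The colorings in $\mathcal{T}_{xy}$ are exactly those that arise from colorings of $G_{xy}$. By Observation~\ref{obs:hom}, any two of them are equivalent.

Now fix a coloring $\gamma$ of $G$ that does not use the color $k$. For any pair $\{x,y\}$ as above, we can recolor first $x$ and then $y$ with the color $k$, and so $\gamma$ is equivalent to a member of $\mathcal{T}_{xy}$. Therefore every $k$-coloring of $G$ is equivalent to $\gamma$, a contradiction.
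\end{proof}

For cuts of size four, we need a theorem on rooted $K_4$ minors. We state it in a slightly weakened form.

\begin{thm}[Robertson, Seymour, and Thomas~{\cite[(2.6)]{RST}}]\label{thm:rooted}
Let $R$ be a set of four vertices of a graph $F$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item\label{r:model} $F$ has an $R$-rooted clique model.
\item\label{r:tri} There exist a set $T$ of two vertices and disjoint sets $A,B\subseteq V(F)\setminus T$ such that $N(A)\cup N(B)\subseteq T$ and $|A\cap R|=|B\cap R|=1$.
\item\label{r:cut} Some non-empty set $X\subseteq V(F)\setminus R$ satisfies $|N(X)|\le 3$.
\item\label{r:plane} $F$ has a plane drawing in which all vertices of $R$ are incident with the outer face.
\end{enumerate}
\end{thm}

The following consequence is of a kind commonly used in the study of small excluded minors; compare~\cite{Jor,NT}.

\begin{lemma}\label{lemma:model}
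Let $G$ be a graph of minimum degree at least six, let $S$ be a minimum cut of $G$, and let $Z$ be the vertex set of a component of $G-S$. If $|S|\le 4$, then $G[Z\cup S]$ has an $S$-rooted clique model.
\end{lemma}
\begin{proof}
The claim is trivial if $|S|\le 1$. If $S=\{s_1,s_2\}$, then the sets $\{s_1\}$ and $Z\cup\{s_2\}$ form a model. Two cases remain.

\paragraph{Case 1: $|S|=3$.} The graph $G[Z]$ has minimum degree at least three, so it contains a cycle $C$. Since $G$ is $3$-connected, there are three disjoint paths from $V(C)$ to $S$, each meeting $V(C)\cup S$ only in its ends. These paths lie in $G[Z\cup S]$. Partition $V(C)$ into three subpaths of $C$, each containing the end of one of them. Adding to each subpath the corresponding path to $S$ gives the model.

\paragraph{Case 2: $|S|=4$.} Now $G$ is $4$-connected. For every non-empty set $X\subseteq Z$, the set $N(X)$ separates $X$ from the other components of $G-S$, and thus
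\begin{equation}\label{eq:four}
|N(X)|\ge 4.
\end{equation}
Choose an inclusion-minimal non-empty set $Y\subseteq Z$ with $|N(Y)|=4$; this is possible since $N(Z)=S$. Let $R=N(Y)$ and $F=G[Y\cup R]$. The vertices of $Y$ have the same neighbors in $F$ as in $G$. As they have degree at least six, we have $|Y|\ge 3$. We apply Theorem~\ref{thm:rooted} to $F$ and $R$. Outcome~\ref{r:cut} is excluded by~\eqref{eq:four}.

Suppose that~\ref{r:tri} holds, and let $A\cap R=\{r_1\}$ and $B\cap R=\{r_2\}$. The set $A\setminus\{r_1\}$ is contained in $Y$ and satisfies $N(A\setminus\{r_1\})\subseteq T\cup\{r_1\}$, so it is empty by~\eqref{eq:four}. Similarly, $B=\{r_2\}$. Thus all neighbors of $r_1$ and $r_2$ in $F$ belong to $T$. Since $r_1$ has a neighbor in $Y$ and $|Y|\ge 3$, the set $Y'=Y\setminus T$ is a non-empty proper subset of $Y$. Moreover,
$$N(Y')\subseteq T\cup(R\setminus\{r_1,r_2\}).$$
By~\eqref{eq:four} we get $|N(Y')|=4$, contrary to the choice of $Y$.

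Suppose next that~\ref{r:plane} holds. Draw a new vertex $u$ in the outer face and join it to the four vertices of $R$. Then join any two neighbors of $u$ that are consecutive around $u$ and not yet adjacent. We obtain a simple planar graph on $|Y|+5$ vertices. Each vertex of $R$ is adjacent to $u$, to two other vertices of $R$, and to a vertex of $Y$. Hence the sum of the degrees is at least
$$6|Y|+4\cdot 4+4>6(|Y|+5)-12,$$
which contradicts Euler's formula.

Therefore $F$ has an $R$-rooted clique model. By Menger's theorem, $G$ contains four disjoint paths from $R$ to $S$, some of which may consist of a single vertex. Each of them contains exactly one vertex of $R$ and exactly one vertex of $S$. Since $N(Y)=R$ and $Y\cap S=\emptyset$, the paths avoid $Y$. Since $R\subseteq Z\cup S$ and $N(Z)=S$, they lie in $G[Z\cup S]$. Adding each path to the set of the model that contains its end in $R$ gives an $S$-rooted clique model in $G[Z\cup S]$.
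\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

We can now exclude small cuts. We sort the colorings by the partition that they induce on the cut. The clique models show that colorings with the same partition are equivalent, and the spare color allows us to refine the partition.

\begin{lemma}\label{lemma:conn}
Every smallest counterexample is $5$-connected.
\end{lemma}
\begin{proof}
Suppose that a smallest counterexample $G$ is not $5$-connected. By Lemma~\ref{lemma:degree}, its minimum degree is at least $k+1\ge 6$. In particular, $G$ has at least seven vertices, and so it has a minimum cut $S$ with $|S|\le 4$. Let $Z_1$ be the vertex set of one component of $G-S$, let $Z_2=V(G)\setminus(S\cup Z_1)$, and let $G_i=G[Z_i\cup S]$ for $i\in\{1,2\}$.

A \emph{pattern} is a partition of $S$ into non-empty independent sets; if $S=\emptyset$, the only pattern is the empty one. The pattern of a coloring of $G$ is the partition of $S$ into its color classes. For a pattern $\pi$, let $\mathcal{T}_\pi$ be the set of $k$-colorings of $G$ with this pattern. Let $G^\pi$ be obtained from $G$ by identifying each part of $\pi$ to a single vertex, merging parallel edges, and making the resulting $|\pi|$ vertices pairwise adjacent. Define $G_1^\pi$ and $G_2^\pi$ in the same way. Then $G^\pi=G_1^\pi\cup G_2^\pi$, and these two graphs intersect in a clique. If $h$ is the natural homomorphism from $G$ to $G^\pi$, then
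$$\mathcal{T}_\pi=\{\varphi\circ h:\varphi\text{ is a $k$-coloring of }G^\pi\}.$$

We claim that $G_i^\pi$ is a minor of $G$ for $i\in\{1,2\}$. Apply Lemma~\ref{lemma:model} to a component of $G[Z_{3-i}]$. Contract each set of the resulting model to its vertex in $S$, and delete the remaining vertices of $Z_{3-i}$. This gives the graph $G_i$ with $S$ turned into a clique. Contracting each part of $\pi$ within this clique gives $G_i^\pi$, as claimed.

Thus $G_1^\pi$ and $G_2^\pi$ belong to $\GG$. Both have fewer vertices than $G$, and so both are $k$-Kempe-connected. By Observation~\ref{obs:glue}, so is $G^\pi$. Observation~\ref{obs:hom} then shows that
\begin{enumerate}[($\star$)]
\item for each pattern $\pi$, any two colorings in $\mathcal{T}_\pi$ are equivalent.
\end{enumerate}

The graphs $G_1^\pi$ and $G_2^\pi$ are also $(k-1)$-colorable. After a permutation of colors, their $(k-1)$-colorings agree on the common clique. Hence $\mathcal{T}_\pi$ contains a coloring $\gamma_\pi$ that does not use the color $k$. Suppose that some part of $\pi$ has at least two vertices, and let $x$ be one of them. Recoloring $x$ with the color $k$ is a Kempe change. It turns $\gamma_\pi$ into a coloring whose pattern has $|\pi|+1$ parts.

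Together with $(\star)$, this shows that every $k$-coloring whose pattern has fewer than $|S|$ parts is equivalent to one whose pattern has more parts. Repeating this step, we see that every $k$-coloring of $G$ is equivalent to a coloring whose pattern consists of singletons. By $(\star)$, all such colorings are equivalent. Hence $G$ is $k$-Kempe-connected, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If some graph in $\GG$ is not $k$-Kempe-connected, then $\GG$ contains a smallest counterexample. By Lemmas~\ref{lemma:degree} and~\ref{lemma:conn}, this graph is $5$-connected and has minimum degree at least $k+1$. By assumption, $\GG$ contains no such graph.
\end{proof}

\section{AI Declaration}
The arguments and the text of this manuscript were produced by an AI system.

\end{document}
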